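\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bn}{\beta^\natural}
\newcommand{\gn}{{\|\cdot\|}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spann}{span}
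\DeclarePairedDelimiter{\scpr}{\langle}{\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{\bfseries A Short Proof of the Generic Error Bound for the\\ Generalized Lasso with Sub-Exponential Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.}
Genzel and Kipp bounded the estimation error of the generalized Lasso for input vectors with a mixed tail of Bernstein type and sub-exponential outputs that need not follow any model. Their proof adapts Mendelson's chaining theorem for multiplier processes and combines it with a concentration inequality for heavy-tailed quadratic forms. We give a short proof that needs neither. It rests on a Chernoff bound in which the product of the noise and a marginal of the input is truncated at a random level determined by that marginal. On a single event involving only the noise, the multiplier process then has the same mixed tail as the input vector, so ordinary chaining applies. The same bound serves for the quadratic process. The only results quoted in the proof are bounded differences, symmetrization, and contraction. We recover the theorem in full, with a better dependence on the small-ball probability, and show that the term $\exp(-C\sqrt n)$ in its failure probability can be removed.

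\medskip
\textbf{MSC 2020 classes.} 60E15, 62F30, 62J07.
\end{quote}

\section{Introduction}\label{sec:intro}

Suppose that we observe independent copies $(x_1,y_1),\dots,(x_n,y_n)$ of a random pair $(x,y)\in\R^p\times\R$ and wish to estimate a \emph{target vector} $\bn$ in a convex \emph{hypothesis set} $K\subset\R^p$. The \emph{generalized Lasso} does so by solving
\begin{equation}\label{LS}\tag{LS$_K$}
\min_{\beta\in K}\ \tfrac1n\sum_{i=1}^n (y_i-\scpr{x_i,\beta})^2 .
\end{equation}
This estimator remains useful when $y$ depends on $x$ non-linearly, as Plan and Vershynin \cite{pv16} showed for Gaussian single-index models. The role of the noise is then played by the \emph{model mismatch} $\xi\coloneqq y-\scpr{x,\bn}$, which in general is neither centered nor independent of $x$.

Genzel and Kipp \cite[Thm.~2.10]{gk22} proved an error bound for \eqref{LS} that allows for any sub-exponential mismatch and for anisotropic, sub-exponential input vectors. Most of the difficulty of their proof lies in the \emph{multiplier process} $v\mapsto\frac1n\sum_i\xi_i\scpr{x_i,v}$. Its summands need not have exponential moments, so Bernstein's inequality does not apply. Conditioning on the $\xi_i$ does not help directly either, because it changes the law of the $x_i$. They therefore rely on a special chaining scheme of Mendelson \cite{men16}. This raises the following question.

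\begin{problem}\label{problem}
Can the error bound of Genzel and Kipp be derived from an elementary tail estimate in a fixed direction $v$, followed by ordinary chaining?
\end{problem}

We show that it can. The idea is easiest to see in a special case.

\subsection{A Simple Truncation for Sub-Gaussian Input Vectors}\label{subsec:idea}

Assume that the marginal $Z\coloneqq\scpr{x,v}$ satisfies $\Prob(|Z|\ge z)\le2\exp(-z^2)$ for $z>0$. Even then, $\E[\exp(\lambda\xi Z)]$ may be infinite for every $\lambda\neq0$, for example if $Z$ is Gaussian and $\xi=Z^2$. However, the inequality $\lambda\xi Z\le Z^2/4+\lambda^2\xi^2$ gives
\begin{equation}\label{eq:idea}
\lambda\xi Z\ \le\ \min\{\lambda\xi Z,\ Z^2/4\}+\lambda^2\xi^2 .
\end{equation}
The first term on the right is suited to a Chernoff bound: its upper tail is sub-exponential, and its mean and second moment are at most those of $\lambda\xi Z$. The second term does not involve $Z$. After summation over the sample, it is controlled in all directions at once by the event $\sum_i\xi_i^2\lesssim n\norm{\xi}_{\psi_1}^2$. The failure probability of that event is therefore paid once and never enters a union bound. No independence between $\xi$ and $Z$ is used.

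\subsection{Contributions and Overview}

Section~\ref{sec:main} states the error bound (Theorem~\ref{thm:main}) and the Bernstein-type inequality that comes out of \eqref{eq:idea} (Proposition~\ref{prop:key}). This inequality is the new ingredient. We apply it twice: with random signs as multipliers for the quadratic process, and with the mismatch for the multiplier process. Section~\ref{sec:appl} records some by-products, and Section~\ref{sec:concl} concludes.

The entire proof of the error bound, including the chaining step, is contained in Subsections~\ref{subsec:impl} and~\ref{subsec:proof}. It uses no result of \cite{gk22} or \cite{men16}. It quotes three textbook facts, stated in Appendix~\ref{app}, and none of them is needed for the multiplier process.

\subsection{Differentiation from Previous Works}

The only earlier proof of the error bound that we know of is the original one, which treats the multiplier process in three stages. It starts from Mendelson's theorem \cite[Thm.~1.9]{men16}. That theorem is proved by symmetrizing in probability, splitting each link of a chain according to its largest coordinates and those of $(\xi_i)$, and estimating monotone rearrangements of random samples at every scale. Since the resulting failure probability is only polynomially small in $n$, Genzel and Kipp then modify its proof by means of an inequality for quadratic forms due to G\"otze, Sambale, and Sinulis \cite{gss21}. Finally, they compare Mendelson's complexity functional with Talagrand's; see \cite[Subsec.~5.2.2]{gk22}. For the quadratic process, they prove a separate Bernstein inequality by moment and power series estimates \cite[Appx.~D]{gk22} and invoke a second chaining theorem. Here, all of these steps are replaced by two scalar Chernoff bounds (Proposition~\ref{prop:key} and Lemma~\ref{lem:noise}) and one standard chaining lemma.

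The simpler treatments of multiplier processes known to us do not cover the theorem. They assume that the multipliers are independent of the inputs, as in \cite{hw19} and \cite[Lem.~2.8]{ney26}, or they yield a weaker probability of success, as in \cite{pv16,so20} (cf.~\cite[Sec.~4]{gk22}). General bounds for mixed-tail processes \cite{dir15,hs26} take as a hypothesis an increment condition that the multiplier process itself need not satisfy.

The remaining parts of our argument are borrowed. The splitting of the excess risk and the small-ball method are due to Mendelson \cite{men15} and Koltchinskii and Mendelson \cite{km15}, and we follow Tropp's presentation \cite[Prop.~5.1]{tro15}. Lemma~\ref{lem:chain} is Talagrand's chaining bound for two distances, with its usual proof; see \cite[Thm.~2.2.23]{tal14} and \cite[Thm.~3.5]{dir15}. The passage to convex hulls is as in \cite{gk22}. The two devices combined in \eqref{eq:idea} also have classical relatives. Truncation at a deterministic level before a Chernoff bound is the method of Fuk and Nagaev \cite{fn71} (see also \cite{bmp23}), and compensation by a sum of squares underlies self-normalized inequalities \cite{dlp99,bt08}. In the latter, the compensator is built from the squared summands $\xi_i^2\scpr{x_i,v}^2$ and thus varies with $v$. Ours involves only the $\xi_i^2$.

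\subsection{Notation}

The letters $c,C,C_0,C_1,\kappa$ denote positive universal constants, and $\lesssim$ hides such a constant. We write $[z]_+\coloneqq\max\{z,0\}$, $\ind_G$ for the indicator of an event $G$, and $\Sphere^{p-1}$ for the Euclidean unit sphere. A random variable $Z$ is \emph{sub-exponential} if $\norm{Z}_{\psi_1}\coloneqq\inf\{z>0\mid\E[\exp(|Z|/z)]\le2\}$ is finite. All random suprema below are suprema of continuous functions over subsets of $\R^p$. They can thus be taken over countable dense subsets and are measurable.

\section{Main Results}\label{sec:main}

We first recall the setting of \cite{gk22} and then state the error bound and the inequality behind it. Proofs are given in Section~\ref{sec:proofs}.

\subsection{Preliminaries and Generic Bernstein Concentration}

\begin{definition}[Generic Bernstein concentration; {\cite[Def.~2.2]{gk22}}]\label{def:bern}
A random vector $x\in\R^p$ has \emph{generic Bernstein concentration} with respect to a pair of semi-norms $(\gn_g,\gn_e)$ if
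\[
\Prob(|\scpr{x,v}|\ge z)\le2\exp\Big(-\min\Big\{\frac{z^2}{\norm{v}_g^2},\frac{z}{\norm{v}_e}\Big\}\Big)
\qquad\text{for all $v\in\R^p$ and $z>0$,}
\]
with the conventions $z/0=\infty$ and $\exp(-\infty)=0$.
\end{definition}

\begin{definition}[$\gamma$-functional; {\cite[Def.~2.2.19]{tal14}}]
For $S\subset\R^p$, a semi-norm $N$, and $\alpha\in\{1,2\}$, let
\[
\gamma_\alpha(S,N)\coloneqq\inf\ \sup_{v\in S}\ \sum_{s\ge0}2^{s/\alpha}\Delta_N(A_s(v)).
\]
The infimum runs over all sequences $(\mathcal A_s)_{s\ge0}$ of successively finer partitions of $S$ with $|\mathcal A_0|=1$ and $|\mathcal A_s|\le2^{2^s}$. Here, $A_s(v)$ is the cell of $\mathcal A_s$ containing $v$, and $\Delta_N$ is the diameter with respect to $N$.
\end{definition}

\begin{assumption}[Model setup]\label{ass}
The pairs $(x_1,y_1),\dots,(x_n,y_n)$ are independent copies of $(x,y)$, where $y$ is sub-exponential and $x$ has generic Bernstein concentration with respect to $(\gn_g,\gn_e)$. The set $K\subset\R^p$ is convex, $\bn\in K$, and $\tau>0$ is such that
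\[
Q\coloneqq\inf\big\{\Prob(|\scpr{x,v}|\ge2\tau)\ \big|\ v\in\spann(K-K)\cap\Sphere^{p-1}\big\}>0 .
\]
\end{assumption}

At a precision level $t\ge0$, the relevant directions form the set
\[
K^t\coloneqq\tfrac1t(K-\bn)\cap\Sphere^{p-1}\quad\text{if $t>0$,}\qquad K^0\coloneqq\cone(K-\bn)\cap\Sphere^{p-1}.
\]

\begin{definition}[Complexity and mismatch parameters]\label{def:par}
For $t\ge0$, the \emph{q-complexity} and the \emph{m-complexity} are
\begin{align*}
q_{t,n}&\coloneqq\inf\big\{\tfrac1{\sqrt n}\gamma_1(S,\gn_e)+\gamma_2(S,\gn_g+\gn_e)\ \big|\ S\subset\R^p,\ \conv(S)\supset K^t\big\},\\
m_t&\coloneqq\inf\big\{\gamma_1(S,\gn_e)+\gamma_2(S,\gn_g)\ \big|\ S\subset\R^p,\ \conv(S)\supset K^t\cup\{0\}\big\}.
\end{align*}
With $\xi\coloneqq y-\scpr{x,\bn}$, the \emph{mismatch deviation} and the \emph{mismatch covariance} are
\[
\sigma\coloneqq\norm{\xi}_{\psi_1}\qquad\text{and}\qquad\rho_t\coloneqq\sup_{v\in K^t}\E[\xi\scpr{x,v}].
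\]
\end{definition}

By homogeneity of the $\gamma$-functionals, $q_{t,n}$ and $m_t$ equal the quantities $q^{(g,e)}_{t,n}(K-\bn)$ and $m^{(g,e)}_t(K-\bn)$ of \cite{gk22}, including the conic case $t=0$. Both are finite, as one sees by taking for $S$ the vertices of a cube. Note that $\rho_t$ may be negative.

\subsection{A Local Error Bound for the Generalized Lasso}

\begin{theorem}[Error bound for \eqref{LS}; cf.~{\cite[Thm.~2.10]{gk22}}]\label{thm:main}
There are universal constants $c,C>0$ with the following property. Let Assumption~\ref{ass} hold, and let $u>0$ and $t\ge0$ satisfy
\begin{equation}\label{eq:n}
n\ge C\cdot\Big(\frac{q_{t,n}+\tau u}{\tau Q}\Big)^2
\end{equation}
and
\begin{equation}\label{eq:t}
t\ge\frac{4}{\tau^2Q}\cdot\Big[\rho_t+u^2\sigma\,\frac{m_t}{\sqrt n}\Big]_+ .
\end{equation}
Then, with probability at least $1-3\exp(-cu^2)-\exp(-\sqrt n)$, we have $\norm{\hat\beta-\bn}_2\le t$ for all minimizers $\hat\beta$ of \eqref{LS}.
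\end{theorem}

The original statement assumes $u\ge8$, has $(\tau Q)^2$ in place of $\tau^2Q$ in \eqref{eq:t}, and has a failure probability of the form $5\exp(-cu^2)+2\exp(-c\sqrt n)$. Since $Q\le1$, Theorem~\ref{thm:main} contains it.

\subsection{A Bernstein Inequality with Dependent Multipliers}

In the next statement, $\xi$ is an arbitrary multiplier that may depend on $x$ in any way.

\begin{proposition}\label{prop:key}
Let $\nu,M>0$, and let $(x_1,\xi_1),\dots,(x_n,\xi_n)$ be independent copies of a random pair $(x,\xi)\in\R^p\times\R$. Assume that $\norm{\xi}_{L^4}\le\nu$ and that $x$ has generic Bernstein concentration with respect to $(\gn_g,\gn_e)$. Set
\[
G\coloneqq\Big\{\sum_{i=1}^n\xi_i^2\le n\nu^2,\ \max_{i}|\xi_i|\le M\Big\}
\qquad\text{and}\qquad
W\coloneqq\frac{\ind_G}{\sqrt n}\sum_{i=1}^n(\xi_ix_i-\E[\xi x]).
\]
Then, for all $v\in\R^p$ and $r>0$,
\begin{equation}\label{eq:key}
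\Prob\Big(\scpr{W,v}>C_0\Big(\sqrt r\,\nu\,(\norm{v}_g+\norm{v}_e)+r\,\frac{M}{\sqrt n}\,\norm{v}_e\Big)\Big)\le\exp(-r),
\end{equation}
where $C_0\ge1$ is a universal constant.
\end{proposition}

For $M=\nu\sqrt n$, the second condition in $G$ follows from the first. In that case, \eqref{eq:key} says that $W/\nu$ has the same mixed tail as $x$, up to constants.

\section{Applications and Refinements}\label{sec:appl}

The results of this section are not needed for Theorem~\ref{thm:main}. They are proved in Subsection~\ref{subsec:byproducts}.

\subsection{The Probability of Success}

The term $\exp(-\sqrt n)$ matters only when $u^2\gtrsim\sqrt n$. In that regime, the Cauchy--Schwarz inequality already controls the multiplier process well enough, and the term can be dropped.

\begin{corollary}\label{cor:prob}
Under the hypotheses of Theorem~\ref{thm:main}, its conclusion holds with probability at least $1-4\exp(-cu^2)$.
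\end{corollary}

\subsection{Heavier-Tailed Outputs}

Apart from a fourth moment, the tail of $\xi$ enters our proof only through $\Prob(G)$. This gives an extension of the kind anticipated in \cite[Appx.~B.2]{gk22}.

\begin{corollary}\label{cor:heavy}
Theorem~\ref{thm:main} remains true for $y\in L^4$ if $\sigma$ is redefined as $\norm{\xi}_{L^4}$ and the term $\exp(-\sqrt n)$ is replaced by $1/n$.
\end{corollary}

The corresponding term obtained from \cite[Thm.~1.9]{men16} is of order $\log^4(n)/n$.

\section{Conclusion and Outlook}\label{sec:concl}

Under generic Bernstein concentration, dependence between the mismatch and the input does not call for a special chaining method. It suffices to discard the event that the mismatch has an unusually large empirical second moment. The two complexity parameters then come from the same inequality \eqref{eq:key}. For random signs we have $M/\sqrt n=1/\sqrt n$, which is the weight of $\gamma_1$ in the q-complexity. For the mismatch we have $M/\sqrt n=\nu$, so $\gamma_1$ and $\gamma_2$ carry equal weight in the m-complexity.

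We have not pursued the following two directions.
\begin{itemize}[leftmargin=1.2em]
\item \textbf{Intermediate values of $M$.} Choosing $\nu\ll M\ll\nu\sqrt n$ lowers the weight of $\gamma_1$ at the cost of a smaller $\Prob(G)$. This is a trade-off of the type suspected in \cite[Sec.~4]{gk22}. We do not know whether it is sharp.
\item \textbf{Product processes.} Mendelson \cite{men16} also treats the case where the multiplier ranges over a function class. The event $G$ would then depend on the index, and our argument does not apply as it stands.
\end{itemize}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Implications of Generic Bernstein Concentration}\label{subsec:impl}

We first prove the estimate in a fixed direction and then make it uniform.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write $Z\coloneqq\scpr{x,v}$, $a\coloneqq\norm{v}_g$, and $b\coloneqq\norm{v}_e$. If $a=b=0$, then $Z=0$ almost surely and there is nothing to prove. Otherwise, let $H\coloneqq\min\{Z^2/a^2,|Z|/b\}$, where a term with zero denominator is omitted. For $h>0$, the event $H\ge h$ is the event $|Z|\ge\max\{a\sqrt h,bh\}$. Thus, by the definition of $H$ and Definition~\ref{def:bern},
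\begin{equation}\label{eq:H}
|Z|\le a\sqrt H+bH\le(a+b)(1+H)\qquad\text{and}\qquad\Prob(H\ge h)\le2\exp(-h).
\end{equation}
In particular, $\E[(1+H)^4\exp(H/2)]\le\kappa^2$ for a universal constant $\kappa$. Now define
\[
\lambda\coloneqq\Big(\nu(a+b)\sqrt{n/r}+8Mb\Big)^{-1},\qquad X\coloneqq\lambda\xi Z,\qquad Y\coloneqq\min\{X,H/4\},
\]
and let $X_i,Y_i$ be the corresponding functions of $(x_i,\xi_i)$. The choice of $\lambda$ ensures that
\[
\lambda^2\nu^2(a+b)^2\le r/n\qquad\text{and}\qquad\lambda Mb\le1/8 .
\]

\smallskip\noindent\textbf{The cost of truncation.}
If $|\xi|\le M$, then \eqref{eq:H} and the inequality $AB\le2A^2+B^2/8$ give
\[
X\le\lambda a|\xi|\sqrt H+H/8\le2\lambda^2a^2\xi^2+H/4,
\]
and hence $X\le Y+2\lambda^2a^2\xi^2$. Summing over the sample, we obtain
\begin{equation}\label{eq:cost}
\lambda\sqrt n\,\scpr{W,v}=\sum_{i=1}^n(X_i-\E[X])\le\sum_{i=1}^n(Y_i-\E[X])+2r\qquad\text{on $G$.}
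\end{equation}

\smallskip\noindent\textbf{The Chernoff bound.}
We have $Y\le X$, $|Y|\le|X|$, and $[Y]_+\le H/4$. Taylor's formula therefore yields
\[
\exp(Y)\le1+Y+Y^2\exp([Y]_+)\le1+X+X^2\exp(H/4).
\]
By \eqref{eq:H} and the Cauchy--Schwarz inequality,
\[
\E[X^2\exp(H/4)]\le\lambda^2(a+b)^2\,\E\big[\xi^2(1+H)^2\exp(H/4)\big]\le\lambda^2(a+b)^2\nu^2\kappa\le\kappa r/n .
\]
Hence $\E[\exp(Y)]\le\exp(\E[X]+\kappa r/n)$. Independence and Markov's inequality give
\[
\Prob\Big(\sum_{i=1}^n(Y_i-\E[X])>(\kappa+1)r\Big)\le\exp(-r).
\]
Since $W=0$ outside $G$, it follows from \eqref{eq:cost} that, with probability at least $1-\exp(-r)$,
\[
\scpr{W,v}\le\frac{(\kappa+3)r}{\lambda\sqrt n}=(\kappa+3)\Big(\sqrt r\,\nu(a+b)+\frac{8rMb}{\sqrt n}\Big).
\]
This proves \eqref{eq:key} with $C_0\coloneqq8(\kappa+3)$.
\end{proof}

The next lemma is the standard chaining bound \cite{tal14,dir15}. We include its proof for completeness.

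\begin{lemma}\label{lem:chain}
Let $W\in\R^p$ be a random vector and let $N_1,N_2$ be semi-norms such that
\[
\Prob\big(\scpr{W,v}>rN_1(v)+\sqrt r\,N_2(v)\big)\le\exp(-r)\qquad\text{for all $v\in\R^p$ and $r\ge1$.}
\]
For a non-empty set $S\subset\R^p$, put $\Gamma\coloneqq\gamma_1(S,N_1)+\gamma_2(S,N_2)$ and $D\coloneqq\sup_{v,w\in\conv(S)}\scpr{W,v-w}$. Then $\Prob(D>10r\Gamma)\le\exp(-r)$ for all $r\ge1$, and $\E[D]\le20\Gamma$.
\end{lemma}

\begin{proof}
By linearity, the supremum may be taken over $v,w\in S$. We may also assume that $S$ is finite, by exhausting a countable dense subset with finite sets, because the $\gamma$-functionals do not increase when passing to subsets. Then $\gamma_1(S,N_1)$ and $\gamma_2(S,N_2)$ are attained by sequences $(\mathcal A_s)$ and $(\mathcal B_s)$ that eventually consist of singletons.

Choose a point in each non-empty set $A\cap B$ with $A\in\mathcal A_s$ and $B\in\mathcal B_s$, and let $\pi_s(v)$ be the point chosen in $A_s(v)\cap B_s(v)$. Then $\pi_0(v)$ is a fixed point $v_0$, and $v-v_0$ is the sum of the links $\ell_s(v)\coloneqq\pi_{s+1}(v)-\pi_s(v)$, $s\ge0$. The link $\ell_s(v)$ is determined by the cells $A_{s+1}(v)$ and $B_{s+1}(v)$, so it takes at most $(2^{2^{s+1}})^2=16^{2^s}$ values. Apply the hypothesis to all $\pm\ell_s(v)$, with $5r2^s$ in place of $r$. Outside an event of probability at most
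\[
2\sum_{s\ge0}\big(16\exp(-5r)\big)^{2^s}\le2\sum_{k\ge1}\exp(-2rk)\le\exp(-r),
\]
we obtain for all $v\in S$ that
\[
|\scpr{W,v-v_0}|\le5r\sum_{s\ge0}\Big(2^sN_1(\ell_s(v))+2^{s/2}N_2(\ell_s(v))\Big)\le5r\Gamma .
\]
The last step holds because $\pi_s(v)$ and $\pi_{s+1}(v)$ both lie in $A_s(v)\cap B_s(v)$. This gives the tail bound, and integrating it gives the bound on $\E[D]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

We take $C\coloneqq(80C_0)^2$ and $c\coloneqq1/(160C_0)$. Let $\xi_i\coloneqq y_i-\scpr{x_i,\bn}$, and define the quadratic process and the multiplier process by
\[
\mathcal Q(v)\coloneqq\tfrac1n\sum_{i=1}^n\scpr{x_i,v}^2\qquad\text{and}\qquad\mathcal M(v)\coloneqq\tfrac1n\sum_{i=1}^n\xi_i\scpr{x_i,v}.
\]
Since $K$ is convex, every $\beta\in K$ with $d\coloneqq\norm{\beta-\bn}_2>t$ has the form $\bn+dv$ with $v\in K^t$. So we may assume that $K^t\ne\emptyset$. We may also assume that $cu^2\ge1$, since otherwise $3\exp(-cu^2)>1$ and the claim is void.

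\subsubsection{The Quadratic Process}

\begin{proposition}\label{prop:quad}
If \eqref{eq:n} holds, then with probability at least $1-\exp(-2u^2)$, we have $\mathcal Q(v)\ge\tau^2Q/2$ for all $v\in K^t$.
\end{proposition}

\begin{proof}
We use the small-ball method. The function $\phi(z)\coloneqq\min\{[|z|-\tau]_+,\tau\}$ is $1$-Lipschitz with values in $[0,\tau]$. It vanishes for $|z|\le\tau$ and equals $\tau$ for $|z|\ge2\tau$. Hence $z^2\ge\tau\phi(z)$ for all $z$, and $\E[\phi(\scpr{x,v})]\ge\tau Q$ for all $v\in K^t$. It follows that
\[
\inf_{v\in K^t}\mathcal Q(v)\ge\tau\Big(\tau Q-\frac{F}{\sqrt n}\Big),
\quad\text{where}\quad
F\coloneqq\sup_{v\in K^t}\frac1{\sqrt n}\sum_{i=1}^n\big(\E[\phi(\scpr{x,v})]-\phi(\scpr{x_i,v})\big).
\]
Let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs, independent of the sample, and put $W\coloneqq n^{-1/2}\sum_i\varepsilon_ix_i$. This is the vector of Proposition~\ref{prop:key} for the multipliers $\varepsilon_i$ and $\nu=M=1$, in which case $G$ is the sure event. So Lemma~\ref{lem:chain} applies with $N_1=C_0\gn_e/\sqrt n$ and $N_2=C_0(\gn_g+\gn_e)$, and we use it for all $S$ with $\conv(S)\supset K^t$. Fix $w\in K^t$. By symmetrization and contraction (Fact~\ref{fact}(ii) and (iii)), and since $\E[W]=0$,
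\[
\E[F]\le2\,\E\Big[\sup_{v\in K^t}\scpr{W,v}\Big]=2\,\E\Big[\sup_{v\in K^t}\scpr{W,v-w}\Big]\le40C_0\,q_{t,n}.
\]
Changing one $x_i$ changes $F$ by at most $\tau/\sqrt n$. By Fact~\ref{fact}(i) and \eqref{eq:n}, we therefore have $F\le40C_0\,q_{t,n}+\tau u\le\sqrt n\,\tau Q/2$ with probability at least $1-\exp(-2u^2)$.
\end{proof}

\subsubsection{The Multiplier Process}

We need to know that the event $G$ is likely. The following estimate takes the place of \cite[Cor.~5.11]{gk22}.

\begin{lemma}\label{lem:noise}
Let $R\coloneqq(\sum_{i=1}^n\xi_i^2)^{1/2}$. Then $\Prob\big(R>\sigma(6\sqrt n+2r)\big)\le\exp(-r)$ for all $r>0$.
\end{lemma}

\begin{proof}
The case $\sigma=0$ is trivial, so we rescale to $\sigma=1$. Then $\E[\exp(|\xi|)]\le2$. Put $\eta_i\coloneqq\frac12\min\{\xi_i^2/\sqrt n,|\xi_i|\}$. If $R\ge\sqrt n$, then $R=\sum_i\xi_i^2/R\le2\sum_i\eta_i$, because also $R\ge|\xi_i|$. For $z\ge0$, we have $\exp(z)\le1+z\exp(z)$ and $z^2\le3\exp(z/2)$. Therefore
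\[
\E[\exp(\eta_i)]\le1+\frac{\E[\xi^2\exp(|\xi|/2)]}{2\sqrt n}\le1+\frac3{\sqrt n}.
\]
Markov's inequality now gives $\Prob(\sum_i\eta_i>3\sqrt n+r)\le\exp(-r)$.
\end{proof}

\begin{proposition}\label{prop:mult}
If $cu^2\ge1$, then with probability at least $1-\exp(-cu^2)-\exp(-\sqrt n)$, we have $\mathcal M(v)\le\rho_t+u^2\sigma m_t/\sqrt n$ for all $v\in K^t$.
\end{proposition}

\begin{proof}
We may assume that $\sigma>0$. Since $z^4\le24\exp(|z|)$, we have $\norm{\xi}_{L^4}\le3\sigma$. Apply Proposition~\ref{prop:key} with $\nu\coloneqq8\sigma$ and $M\coloneqq\nu\sqrt n$. Then $G=\{R\le8\sigma\sqrt n\}$, and $\Prob(G)\ge1-\exp(-\sqrt n)$ by Lemma~\ref{lem:noise}.

As $\sqrt r\le r$ for $r\ge1$, the vector $W$ satisfies the hypothesis of Lemma~\ref{lem:chain} with $N_1=16C_0\sigma\gn_e$ and $N_2=16C_0\sigma\gn_g$. We use that lemma with $r=cu^2=u^2/(160C_0)$. For every $S$ with $\conv(S)\supset K^t\cup\{0\}$, it gives
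\[
\Prob\Big(\sup_{v\in K^t}\scpr{W,v}>u^2\sigma\big(\gamma_1(S,\gn_e)+\gamma_2(S,\gn_g)\big)\Big)\le\exp(-cu^2).
\]
Passing to the limit along a minimizing sequence of sets $S$, we may replace the threshold by $u^2\sigma m_t$. It remains to note that $\mathcal M(v)=\E[\xi\scpr{x,v}]+\scpr{W,v}/\sqrt n$ on $G$.
\end{proof}

\subsubsection{Controlling the Excess Risk}

The events of Propositions~\ref{prop:quad} and~\ref{prop:mult} occur together with at least the claimed probability. Suppose that both occur and that a minimizer $\hat\beta$ has $d\coloneqq\norm{\hat\beta-\bn}_2>t$. Write $\hat\beta=\bn+dv$ with $v\in K^t$. Comparing the objective of \eqref{LS} at $\hat\beta$ and at $\bn$ gives $d^2\mathcal Q(v)-2d\mathcal M(v)\le0$, that is,
\begin{equation}\label{eq:basic}
d\le2\mathcal M(v)/\mathcal Q(v).
\end{equation}
By the two propositions and \eqref{eq:t},
\[
d\le\frac4{\tau^2Q}\Big[\rho_t+u^2\sigma\,\frac{m_t}{\sqrt n}\Big]_+\le t,
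\]
a contradiction. This proves Theorem~\ref{thm:main} for all $t\ge0$ and either sign of $\rho_t$. \qed

\subsection{Proofs of Corollaries~\ref{cor:prob} and~\ref{cor:heavy}}\label{subsec:byproducts}

\begin{proof}[Proof of Corollary~\ref{cor:prob}]
If $u^2\le36\sqrt n$, then $\exp(-\sqrt n)\le\exp(-cu^2)$ and Theorem~\ref{thm:main} gives the claim. So let $u^2>36\sqrt n$, and assume as before that $K^t\neq\emptyset$.

A $\gamma$-functional of $S$ is at least the diameter of $S$, which equals that of $\conv(S)$. Hence $\norm{v}_g+\norm{v}_e\le m_t$ for all $v\in K^t$. By \eqref{eq:H}, we have $\norm{1+H}_{L^2}\le3$ and thus $\norm{\scpr{x,v}}_{L^2}\le3m_t$. It follows that $2\tau\sqrt Q\le3m_t$ and, since $\norm{\xi}_{L^2}\le3\sigma$, that $\rho_t\ge-9\sigma m_t$. Condition \eqref{eq:t} therefore implies
\[
t\ge\frac{3u^2\sigma m_t}{\tau^2Q\sqrt n}\ge\frac{2u^2\sigma}{\tau\sqrt{Qn}} .
\]
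By Lemma~\ref{lem:noise} with $r=u^2/4$, we have $R\le\frac23u^2\sigma$ with probability at least $1-\exp(-u^2/4)$. Suppose that this event and that of Proposition~\ref{prop:quad} occur. If a minimizer had distance $d>t$ from $\bn$, then \eqref{eq:basic} and the Cauchy--Schwarz bound $\mathcal M(v)\le R\sqrt{\mathcal Q(v)/n}$ would give
\[
d\le\frac{2R}{\sqrt{n\mathcal Q(v)}}\le\frac{3R}{\tau\sqrt{Qn}}\le\frac{2u^2\sigma}{\tau\sqrt{Qn}}\le t,
\]
a contradiction. The failure probability is at most $\exp(-2u^2)+\exp(-u^2/4)\le4\exp(-cu^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heavy}]
Let $\sigma=\norm{\xi}_{L^4}>0$. Then $R^2$ has mean at most $n\sigma^2$ and variance at most $n\sigma^4$, so Chebyshev's inequality gives $\Prob(R>8\sigma\sqrt n)\le1/n$. Use this instead of Lemma~\ref{lem:noise} in the proof of Proposition~\ref{prop:mult}. Nothing else changes.
\end{proof}

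\appendix
\section{Basic Facts on Empirical Processes}\label{app}

The following results are used only in the proof of Proposition~\ref{prop:quad}. For (i), see \cite[Thm.~6.2]{blm13}. For (ii) and (iii), see \cite[Lem.~26.2 and~26.9]{sb14}; part (iii) is a form of the contraction principle of \cite[Thm.~4.12]{lt91}.

\begin{fact}\label{fact}
Let $x_1,\dots,x_n$ be independent copies of an integrable random vector $x\in\R^p$, and let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs, independent of the $x_i$. Let $L\subset\R^p$ be non-empty and bounded, and let $\phi\colon\R\to\R$ be bounded and $1$-Lipschitz with $\phi(0)=0$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item \textup{(Bounded differences)} If a measurable function $F=F(x_1,\dots,x_n)$ changes by at most $\delta$ whenever one argument is changed, then $\Prob(F>\E[F]+u\delta\sqrt n)\le\exp(-2u^2)$ for all $u>0$.
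\item \textup{(Symmetrization)}
\[
\E\Big[\sup_{v\in L}\sum_{i=1}^n\big(\E[\phi(\scpr{x,v})]-\phi(\scpr{x_i,v})\big)\Big]\le2\,\E\Big[\sup_{v\in L}\sum_{i=1}^n\varepsilon_i\phi(\scpr{x_i,v})\Big].
\]
\item \textup{(Contraction)}
\[
\E\Big[\sup_{v\in L}\sum_{i=1}^n\varepsilon_i\phi(\scpr{x_i,v})\Big]\le\E\Big[\sup_{v\in L}\sum_{i=1}^n\varepsilon_i\scpr{x_i,v}\Big].
\]
\end{enumerate}
\end{fact}

\end{document}
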